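\documentclass[11pt]{amsart}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{thmtools,thm-restate}
\usepackage{tikz}
\usepackage{hyperref}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Hp}{\mathbb{H}}
\newcommand{\Aff}{\operatorname{Aff}^+}
\newcommand{\Mod}{\operatorname{Mod}}
\newcommand{\PSL}{\operatorname{PSL}(2,\R)}
\newcommand{\tSL}{\widetilde{\operatorname{SL}}(2,\R)}
\newcommand{\rot}{\operatorname{rot}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\im}{\operatorname{Im}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}

\begin{document}

\title{Realizable mapping classes and Veech groups of dilation surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine exactly which pairs of a mapping class and a holonomy representation come from an affine automorphism of a dilation surface given by a holomorphic twisted quadratic differential. We then prove that a closed dilation surface with nontrivial holonomy never has a lattice Veech group, even if poles and dilation singularities are allowed. Finally, we construct such a surface whose Veech group is infinitely generated. These results answer four of the five questions posed by Wang in her paper on the realization problem.
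\end{abstract}
\maketitle

\section{Introduction}

A \emph{dilation surface} is glued from Euclidean polygons along pairs of parallel sides, which need not have the same length. It has straight lines and directions, but a unit of length carried around a loop comes back rescaled. The scaling factors form the \emph{holonomy representation} $\rho$, with values in $\R_+$. If $\rho$ is trivial, the surface is a half-translation surface. Otherwise we call it \emph{strict}. The derivatives of the affine automorphisms of the surface form its \emph{Veech group}, a subgroup of $\PSL$.

\medskip
\noindent\textbf{The Realization Problem.} Let $\Sigma$ be a closed oriented surface of genus $g\geq 2$. We say that an element or subgroup of $\Mod(\Sigma)$ is \emph{realized with holonomy $\rho$} if it is represented by affine automorphisms of a dilation structure on $\Sigma$ with holonomy $\rho$. Here the structure is required to come from a holomorphic twisted quadratic differential (see Section~\ref{sec:def}).

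Wang \cite{W} asked which elements and subgroups can be realized. She showed that a realized element has finite order, is pseudo-Anosov, or has a power that is a Dehn multitwist. She also showed that elements of the first two kinds are realized with every holonomy that they preserve. The third kind is where dilation surfaces differ from translation surfaces, and it was left open \cite[Section 6, Question 1]{W}.

Our first theorem completes the classification. A \emph{multitwist} is a product $\prod T_{\gamma_i}^{k_i}$ over a nonempty family of disjoint, pairwise non-isotopic, essential simple closed curves, with all $k_i\neq 0$. We call it
\begin{itemize}
\item \emph{coherent} if all the $k_i$ have the same sign;
\item \emph{$\rho$-balanced} if the $\gamma_i$ form the boundary of a possibly disconnected subsurface $H$ and, when they are oriented as $\partial H$, the number $k_i\log\rho(\gamma_i)$ is nonzero and independent of $i$.
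\end{itemize}

\begin{restatable*}{thm}{thmelements}
\label{thm:elements}
A mapping class $\psi\in\Mod(\Sigma)$ is realized with holonomy $\rho$ if and only if $\psi^*\rho=\rho$ and one of the following holds:
\begin{enumerate}
\item $\psi$ has finite order;
\item $\psi$ is pseudo-Anosov;
\item some power of $\psi$ is a coherent multitwist;
\item some power of $\psi$ is a $\rho$-balanced multitwist.
\end{enumerate}
\end{restatable*}

For subgroups, the question that motivates \cite{W} is whether a strict dilation surface can have a lattice Veech group \cite[Section 6, Questions 3 and 4]{W}. It cannot. The next theorem holds in every genus, and it allows poles, marked points, and cone points with nontrivial local holonomy.

\begin{restatable*}{thm}{thmlattice}
\label{thm:lattice}
Let $X$ be a closed dilation surface with at least one cone point or marked point. If the Veech group of $X$ contains a lattice, then the holonomy of $X$ is trivial.
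\end{restatable*}

A strict surface with no such point is a torus whose Veech group is all of $\PSL$ \cite{DFG}. So no strict dilation surface has a lattice as its Veech group. In particular, a finitely generated discrete Veech group of a strict surface is of the second kind. Theorem~\ref{thm:lattice} also gives subgroups of $\Mod(\Sigma)$ that are not realized with a given holonomy although each of their elements is (Section~\ref{sec:subgroups}).

The proof uses the family of Riemann surfaces $X_\tau$, $\tau\in\Hp$, obtained by applying linear maps to $X$. Write $\log\rho$ as the class of a harmonic form $du_\tau$ on $X_\tau$. We show first that the Hodge norm of this class is constant, and deduce that $u_\tau$ is also harmonic in $\tau$. Rescaling the charts by $e^{-u_\tau}$ gives $X$ a total area, whose logarithm is then subharmonic in $\tau$. On a quotient of $\Hp$ of finite area this logarithm must be harmonic, and that forces $\rho$ to be trivial.

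Veech groups of strict surfaces can still be large in another sense, which answers \cite[Section 6, Question 5]{W}.

\begin{restatable*}{thm}{thminfinite}
\label{thm:infinite}
There is a strict dilation surface of genus $4$ whose Veech group is discrete and not finitely generated.
\end{restatable*}

We do not know whether every infinitely generated Veech group of a strict surface is of the second kind. Section~\ref{sec:questions} says where our argument stops.

\medskip
\noindent\textbf{Related references.} The closest earlier result to Theorem~\ref{thm:lattice} is due to Duryev, Fougeron and Ghazouani \cite{DFG}, who proved that a surface containing a dilation cylinder does not have a lattice Veech group. Whether every strict surface contains such a cylinder is an open problem of Boulanger, Ghazouani and Tahar \cite{BGT}. Wang \cite{W} observed that the two multitwists in her version of Thurston's construction never generate a lattice on a strict surface. Tahar \cite{T} restricted Veech groups in the presence of horizon saddle connections. He also studied the surfaces that decompose into dilation cylinders and determined when they have a hyperbolic automorphism. The cylinder decompositions in Section~\ref{sec:necessity} are essentially those of \cite{W} and \cite{T}. What is new in Theorem~\ref{thm:elements} is the exact topological criterion and its sufficiency, for roots of multitwists and with prescribed holonomy.

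The first step towards Theorem~\ref{thm:lattice} is an elementary case of the theorem of the fixed part \cite{Sch}, and is close to Forni's use of the Hodge norm on Teichm\"uller disks \cite{Fo}. The second step was suggested by the theory of harmonic bundles \cite{Si}, which we do not use. Theorem~\ref{thm:infinite} adapts the method of Hubert and Schmidt \cite{HS} for translation surfaces. For Veech groups of dilation surfaces of infinite type, see \cite{MM}.

\medskip
\noindent\textbf{Structure of the paper.} Section~\ref{sec:background} fixes definitions and records the results that we quote. Sections~\ref{sec:elements}, \ref{sec:lattice} and~\ref{sec:infinite} prove the three theorems in turn, and Section~\ref{sec:questions} lists open questions.

\section{Background}
\label{sec:background}

\subsection{Dilation surfaces}
\label{sec:def}

Let $\widetilde{\C^*}$ be the universal cover of $\C^*$. For an integer $k\geq1$ and a real number $\lambda>0$, the \textbf{cone} of angle $k\pi$ and \textbf{multiplier} $\lambda$ is the quotient of $\widetilde{\C^*}$ by $w\mapsto\lambda e^{ik\pi}w$, with a vertex added at $w=0$. Without its vertex it is conformally equivalent to $\C^*$.

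A \textbf{dilation surface} is a closed connected oriented surface $X$, with a finite nonempty set $S\subset X$ and an atlas on $X\setminus S$ whose transition maps have the form $z\mapsto az+b$, $a\in\R\setminus\{0\}$. Each point of $S$ has a neighborhood modeled on a neighborhood of the vertex of a cone. Marked points are the case $(k,\lambda)=(2,1)$. The factors $|a|$ define the holonomy $\rho:\pi_1(X\setminus S)\to\R_+$. The Gauss--Bonnet formula $\sum_S(k-2)=4g-4$ shows that the Riemann surface $X\setminus S$ is hyperbolic.

If every multiplier is $1$, then $\rho$ is defined on $\pi_1(X)$, and the structure is a twisted quadratic differential as in \cite{W}. If also every $k\geq3$, we call $X$ \textbf{holomorphic}. In the realization problem we consider only holomorphic surfaces. Poles would have to be treated as punctures of $\Sigma$, because forgetting one can change the Nielsen--Thurston type of a map.

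When the multipliers are $1$, let $L$ be the flat real line bundle on $X$, with structure group $R_+=(0,\infty)$, in which lengths take their values. It is determined by $\rho$. The dilation structure is then a pair $\pm(dx,dy)$ of closed $L$-valued one-forms, defined locally up to a common sign. A homeomorphism lifts to a flat automorphism of $L$ exactly when it preserves $\rho$, and the lift is unique up to a positive constant.

\subsection{Affine automorphisms and Veech groups}

Let $\Aff(X)$ be the group of orientation-preserving homeomorphisms of $X$ that preserve $S$ and are real affine in charts. They preserve $\rho$. The derivative, taken up to scale, is a homomorphism $D:\Aff(X)\to\PSL$ whose image is the \textbf{Veech group}. Its kernel is finite, since it consists of conformal automorphisms of $X\setminus S$.

\begin{thm}[Duryev--Fougeron--Ghazouani \cite{DFG}]
\label{thm:DFG}
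The Veech group of a holomorphic dilation surface is discrete or fixes a direction.
\end{thm}

In \cite{DFG} the transition maps have $a>0$. The statement above follows by passing to the double cover that orients the foliations.

The group $\tSL\times\R_+$ acts on $\widetilde{\C^*}$. Let $\zeta\in\tSL$ be the rotation by $\pi$, which generates the center. The cone of angle $k\pi$ and multiplier $\lambda$ is the quotient by the central element $(\zeta^k,\lambda)$. An affine automorphism fixing a point $p\in S$ sends segments ending at $p$ to segments ending at $p$, so near $p$ it is linear in the coordinate $w$. Taking the \textbf{germ} at $p$ therefore gives a homomorphism from the stabilizer of $p$ to
\[
\bigl(\tSL\times\R_+\bigr)/\langle(\zeta^k,\lambda)\rangle .
\]
If the automorphism preserves a separatrix at $p$, its germ is represented by a linear map $M$ that preserves a ray of $\widetilde{\C^*}$. Both eigenvalues of $M$ are then positive.

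\begin{lem}
\label{lem:sink}
In this situation the eigenvalues of $M$ are neither both less than $1$ nor both greater than $1$.
\end{lem}

\begin{proof}
Call the automorphism $\varphi$. After inverting it if necessary, suppose that both eigenvalues are less than $1$. The map $M$ preserves each half-plane between consecutive invariant rays in one direction. So its iterates converge to the vertex, locally uniformly on the whole cone. Let $\iota$ be the chart from a neighborhood of the vertex to $X$. The maps $\varphi^{-n}\circ\iota\circ M^n$ agree on any compact subset of the cone for all large $n$, and their derivatives in charts are real scalars. They define a nonconstant holomorphic map $\C^*\to X\setminus S$. This contradicts Liouville's theorem, because $X\setminus S$ is hyperbolic.
\end{proof}

\subsection{Cylinders and closed trails}

A closed leaf with trivial holonomy lies in a \textbf{flat cylinder}, whose \textbf{modulus} is its height divided by its circumference. A closed leaf with nontrivial holonomy lies in a \textbf{dilation cylinder}, the quotient of a sector of $\widetilde{\C^*}$ by a dilation. A \textbf{closed trail} is a closed leaf, or a closed chain of saddle connections that makes angles at least $\pi$ on both sides. We use the following case of \cite[Theorems 1.2 and 1.5]{HVW}.

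\begin{thm}[Hooper--Valdez--Weiss]
\label{thm:HVW}
Let $X$ be a holomorphic dilation surface, and let $c$ be the homotopy class of an essential simple closed curve.
\begin{enumerate}
\item If $c$ contains a closed leaf, then the closed leaves in $c$ fill an embedded open cylinder. Each of its boundary curves is a chain of saddle connections making angles $\pi$ on the side of the cylinder.
\item If $c$ contains no closed leaf, it contains at most one closed trail.
\item The class $c$ contains a closed trail, unless $X$ has a \emph{full} cylinder, that is, one whose closed leaves and boundary curves together take every direction.
\end{enumerate}
\end{thm}

\section{Realizing elements of the mapping class group}
\label{sec:elements}

All dilation surfaces in this section are holomorphic. We first see how a multitwist acts on $L$. This gives the necessary conditions, and it also tells us how to build the surfaces.

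\subsection{Multitwists and holonomy}

\begin{lem}
\label{lem:jump}
Let $T=\prod T_{\gamma_i}^{k_i}$ preserve $\rho$. Represent $T$ by a map supported in disjoint annuli $U_i$ around the $\gamma_i$, and lift this map to $L$.
\begin{enumerate}
\item Over each component $P$ of $\Sigma\setminus\bigcup U_i$, the lift is multiplication by a constant $e^{h(P)}$. If $P$ lies to the left of the oriented curve $\gamma_i$ and $P'$ to the right, then
\[
h(P')-h(P)=\varepsilon\,k_i\log\rho(\gamma_i),
\]
where the sign $\varepsilon$ depends only on conventions. This also holds if some $k_i$ are zero.
\item If $T$ is coherent, then $\rho(\gamma_i)=1$ for all $i$.
\item If $T$ is $\rho$-balanced, then $\sum 1/k_i=0$. In particular $T$ is not coherent.
\end{enumerate}
\end{lem}

\begin{proof}
The lift commutes with parallel transport, and $T$ changes an arc crossing $U_i$ by $k_i$ turns around $\gamma_i$. This gives (1). By the formula for the action of $T$ on homology, $T^*\rho=\rho$ is equivalent to
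\begin{equation}
\label{eq:invariance}
\sum k_i\log\rho(\gamma_i)\,[\gamma_i]=0\quad\text{in }H_1(\Sigma,\R).
\end{equation}
Applying $\log\rho$ gives $\sum k_i(\log\rho(\gamma_i))^2=0$, which proves (2). For (3), use $\rho(\partial H)=1$.
\end{proof}

\subsection{The necessary conditions}
\label{sec:necessity}

\begin{prop}
\label{prop:necessary}
Let $\varphi\in\Aff(X)$, and suppose that its mapping class $\psi$ has infinite order and is not pseudo-Anosov. Then either $D\varphi$ is parabolic and a power of $\psi$ is a coherent multitwist, or $D\varphi$ is hyperbolic and a power of $\psi$ is a $\rho$-balanced multitwist.
\end{prop}

\begin{proof}
If $D\varphi$ were trivial or elliptic, $\varphi$ would be conformal after a linear change of the charts, and so would have finite order. Thus $D\varphi$ is parabolic or hyperbolic. We pass to powers freely, and assume that $\varphi$ fixes every cone point and preserves every separatrix in an eigendirection. Let $R$ be the union of the saddle connections in eigendirections. It is a finite graph, and $\varphi$ fixes it pointwise.

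\emph{Step 1: if the germ at $p\in S$ has eigenvalue $1$ in some direction, then every separatrix from $p$ in that direction is a saddle connection.} Such a separatrix is fixed pointwise. Since $D\varphi$ is nontrivial, the fixed set of $\varphi$ near any point of $X$ lies in finitely many segments. An infinite separatrix would violate this at one of its accumulation points.

\emph{Step 2: $R$ is not empty.} If $D\varphi$ is parabolic, this follows from Lemma~\ref{lem:sink} and Step 1. Let $D\varphi$ be hyperbolic. We look for a $\varphi$-periodic class $c$ that contains a closed trail. If $X$ has no full cylinder, we take a reducing curve of $\psi$ and apply Theorem~\ref{thm:HVW}(3). If $X$ has a full cylinder, then either its boundary lies in an eigendirection, and we are done, or it contains a closed leaf in an eigendirection. The closed leaves in that direction are disjoint, so they lie in finitely many homotopy classes. These are permuted by $\varphi$, and we let $c$ be one of them.

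By Theorem~\ref{thm:HVW}, a power of $\varphi$ preserves either the unique trail in $c$ or the boundary of the cylinder of $c$. So it permutes a finite nonempty set of saddle connections, and these lie in eigendirections.

\emph{Step 3: $X\setminus R$ is a finite union of cylinders.} At a vertex of $R$ the germ has eigenvalue $1$ in exactly one direction. By Step 1, each component of $R$ therefore has a single direction and contains all the separatrices in that direction at its vertices. Each side of the component then makes angles $\pi$. Its holonomy is a translation along it or a dilation centered on it, so it bounds a flat cylinder or a dilation cylinder. The corresponding maximal cylinder is preserved by $\varphi$. By Theorem~\ref{thm:HVW}(1), its other boundary curve is a chain of parallel saddle connections. Their direction is preserved, so they lie in $R$. The union of $R$ and these cylinders is open and closed, so it is $X$. By Theorem~\ref{thm:HVW}(1) again, the core curves are pairwise non-isotopic.

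\emph{Step 4: the parabolic case.} Take the eigendirection to be horizontal. On every cylinder $\varphi$ is given by the same matrix $\left(\begin{smallmatrix}1&t\\0&1\end{smallmatrix}\right)$, with $t\neq0$. On a flat cylinder of modulus $m$ this is the $tm$-th power of the Dehn twist. On a dilation cylinder, the matrices $\left(\begin{smallmatrix}1&st\\0&1\end{smallmatrix}\right)$, $0\leq s\leq1$, give an isotopy to the identity that fixes the boundary. As $\psi$ is nontrivial, it is a coherent multitwist.

\emph{Step 5: the hyperbolic case.} Take the eigendirections to be horizontal and vertical. Lift $\varphi$ to $L$ so that it pulls $(dx,dy)$ back to $\pm(dx,\mu\,dy)$, where $\mu>0$ and $\mu\neq1$. No cylinder of $X\setminus R$ is flat, since $\varphi$ would change its modulus. On a dilation cylinder with two horizontal boundary curves, the matrices $\diag(1,\mu^s)$ give an isotopy to the identity that fixes the boundary. Cylinders with two vertical boundary curves are treated in the same way.

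Hence $\psi=\prod T_{\gamma_i}^{k_i}$, where the $\gamma_i$ are the core curves of the cylinders that join a horizontal component of $R$ to a vertical one. They bound the subsurface $H$ that contains the horizontal components. Because $\varphi$ fixes $R$ pointwise, its lift acts by $1$ over the horizontal components and by $\mu^{-1}$ over the vertical ones. Lemma~\ref{lem:jump}(1) shows that $k_i\log\rho(\gamma_i)$ is nonzero and independent of $i$.
\end{proof}

\subsection{Metric spines}

To prove the converse we build the graph $R$ first. Let $O$ be a compact oriented surface with boundary, carrying a flat line bundle $L$. A \textbf{metric spine} of $O$ is a finite graph in the interior of $O$ whose complement is a union of collars of the boundary circles, together with a positive $L$-valued length element on each edge. Each boundary circle corresponds to a side of the graph. If $L$ is trivial along the circle, that side has a \textbf{perimeter}, which is a positive flat section of $L$ over the circle.

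\begin{lem}
\label{lem:spine}
Let $O$ be connected, with boundary circles $b_1,\dots,b_m$, $m\geq1$. Let $Q$ be a finite set of interior points with $\chi(O\setminus Q)<0$. Then $O$ has a metric spine whose vertices include $Q$ and whose univalent vertices all lie in $Q$. If $L$ is trivial along every $b_j$, the perimeters $\ell_1,\dots,\ell_m$ can be prescribed arbitrarily.
\end{lem}

\begin{proof}
Start with a bouquet of twice as many loops as the genus of $O$. Attach to its base point a segment ending at each point of $Q$ and, for each $j\geq2$, a segment ending in a loop around $b_j$. This graph $R_0$, with any lengths, proves the first claim. The base point is not univalent because $\chi(O\setminus Q)<0$.

If $L$ is trivial on $O$, the second claim follows from Strebel's theorem \cite[Section 23]{St}, in the form with additional marked points \cite{Lo}. Cap the $b_j$ with punctured disks and choose a conformal structure. The theorem gives a quadratic differential, with at most simple poles on $Q$, whose critical graph contains $Q$ and cuts the surface into $m$ punctured disks foliated by closed leaves of lengths $\ell_j$.

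Now suppose that $L$ is nontrivial. For $j\geq2$, give the loop of $R_0$ around $b_j$ the length $\ell_j$, and transport $\ell_j$ to $b_1$ along an arc that crosses only this loop. By varying the other edges, we can make the perimeter of $b_1$ equal to any section larger than the sum of these transported sections. It remains to make the sum smaller than $\ell_1$.

Choose a simple closed curve with nontrivial holonomy. Take two curves $c',c''$ homologous to it modulo the boundary, which together with $b_1$ bound a pair of pants disjoint from $Q$. Replace $R_0$ and the arcs by their images under $(T_{c'}T_{c''}^{-1})^N$. Modulo boundary classes, this changes every arc by the same class $\pm N[c']$, because each arc has exactly one endpoint on $b_1$. The sum is multiplied by the holonomy of this class, so a suitable $N\in\Z$ makes it as small as we like.
\end{proof}

\subsection{The construction}

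\thmelements

\begin{proof}
Necessity follows from Proposition~\ref{prop:necessary}. Sufficiency in cases (1) and (2) is in \cite[Section 4]{W}. In case (1), one realizes $\psi$ conformally and takes an eigenvector in the $(3g-3)$-dimensional space of holomorphic twisted quadratic differentials. In case (2), a theorem of McMullen \cite{Mc} gives the two invariant foliations $L$-valued transverse measures that $\psi$ rescales, and these are $dx$ and $dy$.

Suppose now that $\psi^n=\prod T_{\gamma_i}^{k_i}$ is coherent or $\rho$-balanced, with $n\geq1$. Since $\psi$ commutes with $\psi^n$, it permutes the $\gamma_i$ and preserves the exponents. Let $\Sigma'$ be the complement of disjoint open annuli $U_i$ around the $\gamma_i$. By Nielsen realization for cyclic groups \cite{FM}, $\psi$ has a representative $f$ that permutes the $U_i$ and satisfies $f^n=\mathrm{id}$ on $\Sigma'$.

\emph{An invariant spine.} In case (3), put $H=\Sigma'$ and $V=\emptyset$. In case (4), let $H$ and $V$ be the parts of $\Sigma'$ on the two sides of the curves. By Lemma~\ref{lem:jump}, $f$ has a lift $\hat f$ to $L$ such that $\hat f^n$ acts by $1$ over $H$ and by a constant $\mu^n\neq1$ over $V$. As $\hat f$ commutes with $\hat f^n$, the map $f$ preserves $H$ and $V$. Let $\sigma$ equal $\hat f$ over $H$ and $\mu^{-1}\hat f$ over $V$. Then $\sigma^n=1$.

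The group $\R_+$ is torsion-free, so point stabilizers in $\langle\sigma\rangle$ act trivially on fibers. Hence $L$ descends to the surface $O=\Sigma'/\langle f\rangle$. Apply Lemma~\ref{lem:spine} to each component of $O$, with $Q$ the set of branch values, and pull the result back. We obtain a $\sigma$-invariant metric spine $R$ of $\Sigma'$ with no univalent vertices.

In case (3), $L$ is trivial over each $U_i$ by Lemma~\ref{lem:jump}(2), and $\hat f^n$ acts trivially on its flat sections there. So we can choose positive flat sections $\ell_i$ over the $U_i$ that are permuted by $\hat f$. They descend to $\partial O$. If a boundary circle of $U_i$ covers a circle of $\partial O$ with degree $r$, we prescribe the perimeter $\ell_i/r$ there. Then both sides of $R$ that face $U_i$ have perimeter $\ell_i$.

Declare the edges in $H$ horizontal and the edges in $V$ vertical. Cutting $\Sigma$ along $R$ leaves annuli $A_i\supset U_i$. We will make each $A_i$ a cylinder, by means of $L$-valued forms that induce the given length elements on its boundary. The result is a dilation structure with holonomy $\rho$. A vertex of valence $v\geq2$ becomes a point of angle $v\pi$ and multiplier $1$, so the structure is holomorphic.

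\emph{Case (4).} Trivialize $L$ over the universal cover of $A_i$, which is a strip. The deck transformation multiplies lengths by $\rho(\gamma_i)^{\pm1}\neq1$. So both boundary lines have finite length towards the same end of the strip, and the distance from that end identifies each of them with $(0,\infty)$. Send the vertical line to the positive vertical half-axis, and the horizontal line to a horizontal half-axis. For exactly one choice of horizontal half-axis, these maps extend to an equivariant orientation-preserving homeomorphism from the strip to a quadrant. The extension is unique up to equivariant isotopy fixing the boundary. Thus $A_i$ becomes a dilation cylinder of angle $\pi/2$, and the resulting structure $X(R)$ is determined by $R$ up to isotopy.

Let $R'$ be $R$ with the lengths in $V$ multiplied by $\mu$. The map $\hat f$ carries $R$ to $R'$, so it carries $X(R)$ to $X(R')$ up to isotopy. The matrix $\diag(1,\mu)$ preserves quadrants, so it also carries $X(R)$ to $X(R')$. Hence $f$ is isotopic to an affine automorphism of $X(R)$.

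\emph{Case (3).} Make $A_i$ a flat cylinder of circumference $\ell_i$ and height $|k_i|\ell_i$. Up to isotopy fixing the boundary, the ways of doing this form a line $\mathcal T_i$. The group $\R$ acts simply transitively on $\mathcal T_i$ by twisting, with $1$ acting as $T_{\gamma_i}$. The map $\hat f$ permutes these lines and commutes with twisting, and $\hat f^n$ translates $\mathcal T_i$ by $k_i$.

Follow $\hat f$ by the translation by $-k_i/n$ on each $\mathcal T_i$. The $n$-th power of the composite is the identity. Its first return to any $\mathcal T_i$ is a translation of finite order, hence trivial. So the composite preserves some choice of one point in each $\mathcal T_i$. Let $X$ be the corresponding structure. Up to isotopy, $\hat f$ carries $X$ to the structure obtained by twisting each $A_i$ by $k_i/n$. The cylinders have moduli $|k_i|$ and the $k_i$ have a common sign, so this is the effect of the single matrix $\left(\begin{smallmatrix}1&\pm1/n\\0&1\end{smallmatrix}\right)$. Hence $f$ is isotopic to an affine automorphism of $X$.
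\end{proof}

\subsection{Examples}

If the holonomy is not prescribed, the criterion for multitwists becomes purely combinatorial.

\begin{cor}
\label{cor:multitwist}
A multitwist $\prod T_{\gamma_i}^{k_i}$ is realized with some holonomy if and only if it is coherent, or the $\gamma_i$ form the boundary of a subsurface and
\[
\sum_{\gamma_i\subset\partial P}\frac1{k_i}=0
\]
for every component $P$ of their complement.
\end{cor}

\begin{proof}
A coherent multitwist is realized with trivial holonomy. Suppose that the $\gamma_i$ form the boundary of a subsurface. The relations among the $[\gamma_i]$ in homology are generated by the boundaries $\partial P$. So the displayed equations hold exactly when there is a $\rho$ with $k_i\log\rho(\gamma_i)$ a nonzero constant. Such a $\rho$ satisfies \eqref{eq:invariance}. Now apply Theorem~\ref{thm:elements}.
\end{proof}

For example, let $\gamma_1,\gamma_2,\gamma_3$ be disjoint nonseparating curves that cut a surface of genus $2$ into two pairs of pants. Then $T_{\gamma_1}^2T_{\gamma_2}^2T_{\gamma_3}^{-1}$ is realized, with $\rho(\gamma_1)=\rho(\gamma_2)=2$ and $\rho(\gamma_3)=1/4$. So the exotic multitwists that \cite{W} constructs for $g\geq3$ also exist for $g=2$. In contrast, $T_{\gamma_1}T_{\gamma_2}T_{\gamma_3}^{-1}$ is not realized with any holonomy. It does preserve every $\rho$ that is trivial on the three curves, so the answer to \cite[Section 6, Question 1]{W} is no.

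\section{Lattice Veech groups}
\label{sec:lattice}

In Sections~\ref{sec:multipliers}--\ref{sec:area}, $X$ is any dilation surface, not necessarily holomorphic, whose Veech group contains a lattice. Let $G$ be the finite-index subgroup of $\Aff(X)$ that fixes each point of $S$. Choose a torsion-free lattice $\Lambda\subset D(G)$.

\subsection{The multipliers}
\label{sec:multipliers}

\begin{prop}
\label{prop:multipliers}
Every point of $S$ has multiplier $1$.
\end{prop}

\begin{proof}
Let $p\in S$ have angle $k\pi$ and multiplier $\lambda$. Let $\rot:\tSL\to\R$ be the translation number, normalized by $\rot(\zeta)=1$. The function
\[
\nu(M,s)=\log s-\frac{\log\lambda}{k}\rot(M)
\]
on $\tSL\times\R_+$ is invariant under multiplication by $(\zeta^k,\lambda)$. Taking germs at $p$, we get a function $\nu$ on $G$ with $\nu(\varphi^n)=n\,\nu(\varphi)$. In particular $\nu$ vanishes on elements of finite order.

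It also vanishes on elements with parabolic derivative. Indeed, a power of such an element preserves a separatrix at $p$. The germ of this power is $(M,s)$, where $M$ is unipotent and preserves a ray. Then $\rot(M)=0$, and $s=1$ by Lemma~\ref{lem:sink}.

The lattice $\Lambda$ has generators $a_i,b_i,c_j$ with $\prod[a_i,b_i]\prod c_j=1$, where the $c_j$ are the parabolic elements around the cusps, if there are any. Lift them to $\tSL$, with $\rot(\tilde c_j)=0$. By the Gauss--Bonnet theorem, in its form for the Euler number of a Fuchsian group (see \cite{Go}),
\[
\prod[\tilde a_i,\tilde b_i]\prod\tilde c_j=\zeta^{e},\qquad e=\pm\chi(\Hp/\Lambda)\neq0 .
\]
Choose elements of $G$ with derivatives $a_i,b_i,c_j$, and let $W\in G$ be the same word in these elements. The element over $c_j$ has germ $(\zeta^{n_j}\tilde c_j,s_j)$, where $\log s_j=(n_j/k)\log\lambda$ because $\nu$ vanishes on it. Central factors cancel in commutators, so $W$ has germ $(\zeta^{e+\sum n_j},\prod s_j)$. Therefore $\nu(W)=-(e/k)\log\lambda$. But $W$ lies in the finite group $\ker D$, so $\nu(W)=0$ and $\lambda=1$.
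\end{proof}

Thus $a=\log\rho$ is a class in $H^1(X,\R)$. From now on we assume $a\neq0$ and work towards a contradiction. In particular $X$ has genus $g\geq1$.

\subsection{The Hodge norm of the holonomy}

For $\tau\in\Hp$, replace each chart $z=x+iy$ by $x+\tau y$. The transition maps remain holomorphic, so this defines a closed Riemann surface $X_\tau$. The identity map $X_i\to X_\tau$ has Beltrami coefficient $\frac{i-\tau}{i+\tau}\frac{d\bar z}{dz}$. This depends holomorphically on $\tau$, and the dilatation is $e^{d(i,\tau)}$, where $d$ is the hyperbolic distance.

An automorphism $\varphi\in G$ with derivative $\left(\begin{smallmatrix}\alpha&\beta\\\gamma&\delta\end{smallmatrix}\right)$ is a conformal map
\[
X_\tau\to X_{\varphi\cdot\tau},\qquad \varphi\cdot\tau=\frac{\alpha\tau-\beta}{-\gamma\tau+\delta}.
\]
We let $\Lambda$ act on $\Hp$ by this formula. The quotient has finite area.

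Fix $p\in S$ and a lift $\tilde p$ to the universal cover $\widetilde X$ of the closed surface $X$. Let $u_\tau:\widetilde X\to\R$ be the unique function that is harmonic for the structure $X_\tau$ and satisfies
\[
u_\tau(\tilde p)=0,\qquad u_\tau\circ\gamma=u_\tau+a(\gamma)\quad\text{for all }\gamma\in\pi_1(X).
\]
Let $E(\tau)$ be the Dirichlet integral of $du_\tau$ over $X_\tau$. Since $G$ preserves $a$, the function $E$ is $\Lambda$-invariant.

\begin{prop}
\label{prop:harmonic}
The function $E$ is constant, and $\tau\mapsto u_\tau(\xi)$ is harmonic on $\Hp$ for every $\xi\in\widetilde X$.
\end{prop}

\begin{proof}
The group $\operatorname{Sp}(2g,\R)$ is transitive on nonzero vectors. So $H_1(X,\R)$ has a real symplectic basis $A_j,B_j$ with $a(A_j)=0$ and $a(B_j)=\delta_{1j}$. Let $\omega_1^\tau,\dots,\omega_g^\tau$ be the holomorphic one-forms on $X_\tau$ dual to the $A_j$. Let $Y(\tau)$ be the imaginary part of their matrix of $B$-periods. It is symmetric and positive definite. Because the Beltrami coefficient depends holomorphically on $\tau$, so does each integral $\int_{\tilde p}^\xi\omega_j^\tau$ \cite{AB,B}. In particular the entries of $Y$ are harmonic.

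Put $w(\tau)=Y(\tau)^{-1}e_1$. Comparing periods and using the Riemann bilinear relations, we find
\begin{equation}
\label{eq:u}
u_\tau(\xi)=\sum_j w_j(\tau)\,\im\int_{\tilde p}^\xi\omega_j^\tau,\qquad E=w^{T}Yw=w_1 .
\end{equation}
By the Cauchy--Schwarz inequality,
\[
\frac1{E(\tau)}=\min\{v^TY(\tau)v:\ v\in\R^g,\ v_1=1\},
\]
and the minimum is attained only at $v=w(\tau)/E(\tau)$. As a minimum of harmonic functions, $1/E$ is superharmonic. It is positive and descends to $\Hp/\Lambda$, a closed Riemann surface with finitely many punctures. Hence it is constant.

Let $v$ be the minimizer at $\tau=i$. The harmonic function $v^TY(\tau)v$ is at least $1/E$ everywhere, with equality at $i$, so it is constant. Then $v$ is the minimizer at every $\tau$, and $w=Ev$ is constant. Now \eqref{eq:u} shows that $u_\tau(\xi)$ is harmonic in $\tau$.
\end{proof}

We also need to control $u_\tau$ in the cusps. The Courant--Lebesgue argument suffices.

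\begin{lem}
\label{lem:growth}
For each compact set $F\subset\widetilde X$ there is a constant $C$ such that $|u_\tau|\leq Ce^{d(i,\tau)/2}$ on $F$ for all $\tau\in\Hp$.
\end{lem}

\begin{proof}
Let $K=e^{d(i,\tau)}$, and let $\{|z|<2\}$ be a lift of a conformal coordinate disk of $X_i$. By quasiconformality, the Dirichlet integral of $u_\tau$ in this coordinate is at most $KE$. The Cauchy--Schwarz inequality on circles gives
\[
\int_1^2\Bigl(\operatorname*{osc}_{|z|=r}u_\tau\Bigr)^2\,\frac{dr}{r}\leq2\pi KE .
\]
So on one of these circles the oscillation is at most $(2\pi KE/\log2)^{1/2}$. Since $u_\tau$ satisfies the maximum principle, the same bound holds on $\{|z|\leq1\}$. Finitely many such unit disks, chosen independently of $\tau$, form a connected set containing $F$ and $\tilde p$. The lemma follows because $u_\tau(\tilde p)=0$.
\end{proof}

\subsection{The area function}
\label{sec:area}

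Let $\widetilde S\subset\widetilde X$ be the preimage of $S$. By Proposition~\ref{prop:multipliers}, the charts of $X$ fit together to give a flat cone metric on $\widetilde X$, which each $\gamma\in\pi_1(X)$ multiplies by $\rho(\gamma)$. Let $dA$ be its area form. Then $e^{-2u_\tau}dA$ descends to $X$, and we define
\[
\mathcal A(\tau)=\int_Xe^{-2u_\tau}\,dA .
\]

\begin{lem}
\label{lem:area}
The function $\log\mathcal A$ is smooth and has the following properties.
\begin{enumerate}
\item For each $\varphi\in G$, the difference $\log\mathcal A(\varphi\cdot\tau)-\log\mathcal A(\tau)$ is independent of $\tau$.
\item There is a constant $C$ with $|\log\mathcal A(\tau)|\leq Ce^{d(i,\tau)/2}$.
\item It is subharmonic. If it is harmonic, then $u_\tau$ is independent of $\tau$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\tilde\varphi$ be the lift of $\varphi$ that fixes $\tilde p$. It is affine, so it multiplies $dA$ by a constant $J$. By the uniqueness of $u_\tau$, we have $u_{\varphi\cdot\tau}\circ\tilde\varphi=u_\tau$. Changing variables gives $\mathcal A(\varphi\cdot\tau)=J\mathcal A(\tau)$, which is (1). Lemma~\ref{lem:growth}, applied to a fundamental domain, gives (2).

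By Proposition~\ref{prop:harmonic}, Lemma~\ref{lem:growth} and the Poisson formula, all $\tau$-derivatives of $u_\tau(\xi)$ are continuous in $\xi$ and locally uniformly bounded. We may therefore differentiate under the integral sign. Write $\nabla$ and $\Delta$ for the Euclidean gradient and Laplacian in $\tau$. The vector $\nabla u_\tau(\xi)$ depends only on the image of $\xi$ in $X$, because $a$ does not depend on $\tau$. Let $m_\tau$ be the probability measure $e^{-2u_\tau}dA/\mathcal A(\tau)$. Since $\Delta u_\tau=0$,
\[
\Delta\log\mathcal A=4\left(\int_X|\nabla u_\tau|^2\,dm_\tau-\Bigl|\int_X\nabla u_\tau\,dm_\tau\Bigr|^2\right)\geq0 .
\]
If equality holds for all $\tau$, then $\nabla u_\tau(\xi)$ is independent of $\xi$, as $m_\tau$ has full support. It vanishes at $\xi=\tilde p$, so it vanishes everywhere.
\end{proof}

\begin{lem}
\label{lem:stokes}
The function $\log\mathcal A$ is harmonic.
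\end{lem}

\begin{proof}
Write $\Phi=\log\mathcal A$. By Lemma~\ref{lem:area}(1), the form $d\Phi$ descends to $\Hp/\Lambda$. For each cusp, choose a coordinate $s+it$ on $\Hp$ in which its stabilizer is generated by $s\mapsto s+1$, and put
\[
M(t)=\int_0^1\Phi(s+it)\,ds .
\]
Since $\Phi_s$ is periodic in $s$, we have $M''(t)=\int_0^1\Delta\Phi\,ds\geq0$. By Lemma~\ref{lem:area}(2), $M(t)=O(\sqrt t)$ as $t\to\infty$. A convex function of sublinear growth is nonincreasing, so $M'\leq0$.

Let $B_t$ be $\Hp/\Lambda$ with the parts of the cusps above a large height $t$ removed. Stokes' theorem gives
\[
\int_{B_t}d{*}d\Phi=\sum_{\text{cusps}}M'(t)\leq0 .
\]
The integrand is nonnegative and $t$ is arbitrarily large, so $\Delta\Phi=0$.
\end{proof}

\thmlattice

\begin{proof}
Suppose that $\rho$ is nontrivial. By Lemmas~\ref{lem:area} and~\ref{lem:stokes}, a single function $u=u_\tau$ is harmonic on every $X_\tau$. In a chart of $X$ this says that
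\[
|\tau|^2u_{xx}-2\operatorname{Re}(\tau)\,u_{xy}+u_{yy}=0\qquad\text{for all }\tau\in\Hp .
\]
Hence all second derivatives of $u$ vanish. The norm of $du$ in the flat metric is therefore a constant $c$ on the connected set $\widetilde X\setminus\widetilde S$. A deck transformation $\gamma$ preserves $du$ and multiplies the metric by $\rho(\gamma)$. Taking $\rho(\gamma)\neq1$ gives $c=0$. So $u$ is constant and $a=0$, a contradiction.
\end{proof}

\subsection{Subgroups that cannot be realized}
\label{sec:subgroups}

Theorem~\ref{thm:lattice} can be read as an obstruction in the realization problem for subgroups.

\begin{cor}
\label{cor:subgroup}
Let $\Gamma\subset\Mod(\Sigma)$ have finite index in the affine group of a holomorphic half-translation surface with lattice Veech group. Then $\Gamma$ is not realized with any nontrivial holonomy.
\end{cor}

\begin{proof}
After passing to a subgroup of finite index, we may identify $\Gamma$ with a torsion-free lattice. This lattice is not cocompact, so it is free. Let $B$ be a compact core of $\Hp/\Gamma$. Each boundary curve of $B$ represents a mapping class with a power that is a coherent multitwist.

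Suppose that $\Gamma$ is realized on $X$. Choosing affine representatives of free generators gives a section $s:\Gamma\to\Aff(X)$. Since $\ker D$ is finite, $D\circ s$ is injective. Its image $\Gamma'$ is not solvable, so it is discrete by Theorem~\ref{thm:DFG}. By Proposition~\ref{prop:necessary} and Lemma~\ref{lem:jump}(3), the boundary curves of $B$ are sent to parabolic elements.

We thus have a homotopy equivalence from $B$ to a compact core of $\Hp/\Gamma'$ that takes $\partial B$ into the boundary circles around cusps. As $B$ is not an annulus, this map of pairs is homotopic to a homeomorphism \cite[Theorem 13.1]{He}. So every end of $\Hp/\Gamma'$ is a cusp, and $\Gamma'$ is a lattice. By Theorem~\ref{thm:lattice}, $X$ has trivial holonomy.
\end{proof}

Such a group can preserve a nontrivial holonomy. The affine group of the Eierlegende Wollmilchsau, a square-tiled surface of genus $3$, acts through a finite group on a four-dimensional subspace of $H^1(\Sigma,\R)$ \cite{MY}. Let $\Gamma$ be the kernel of this action, and let $\log\rho$ be a nonzero class in the subspace. By Theorem~\ref{thm:elements}, every element of $\Gamma$ is realized with holonomy $\rho$. By Corollary~\ref{cor:subgroup}, no subgroup of finite index in $\Gamma$ is.

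\section{An infinitely generated Veech group}
\label{sec:infinite}

Let $X$ be the surface obtained from the rectangle $[0,4]\times[0,2]$ as in Figure~\ref{fig:example}. It belongs to the family in \cite[Section 5.1]{W}. It has genus $2$ and a single cone point, of angle $6\pi$ and multiplier $1$. It is strict, since a curve joining the two sides labeled $a$ has holonomy $3^{\pm1}$.

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.1]
\draw[thick,fill=blue!10] (0,0) rectangle (4,2);
\draw[dashed] (1,0)--(1,2);
\draw[dashed] (0,1)--(4,1);
\foreach \x/\y in {0/0,1/0,4/0,4/1,4/2,1/2,0/2,0/1} \fill (\x,\y) circle (0.06);
\node[below] at (0.5,0) {$a$}; \node[above] at (2.5,2) {$a$};
\node[below] at (2.5,0) {$b$}; \node[above] at (0.5,2) {$b$};
\node[left] at (0,0.5) {$c$}; \node[right] at (4,1.5) {$c$};
\node[left] at (0,1.5) {$d$}; \node[right] at (4,0.5) {$d$};
\end{tikzpicture}
\caption{The surface $X$. The columns have widths $1$ and $3$, and both rows have height $1$. Sides with the same label are glued by maps $z\mapsto rz+v$ with $r>0$.}
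\label{fig:example}
\end{figure}

The two rows form one horizontal flat cylinder, of height $1$ and circumference $8$. The \emph{height} of a point $(x,y)$ in it is $t=y\bmod1$. After the right column is rescaled by $1/3$, the two columns form one vertical flat cylinder, of width $1$ and circumference $8/3$. The coordinate across it is $s=x$ in the left column and $s=(x-1)/3$ in the right column.

The Dehn twists in these cylinders are affine automorphisms $A$ and $B$ of $X$. The map $A$ moves a point by $8t$ along its horizontal leaf, and $B$ moves a point by $8s/3$ along its vertical leaf. Both preserve the set of points with coordinates in $\Z[1/3]$.

\begin{lem}
\label{lem:orbit}
The orbit of $z_0=(1/9,1/9)$ under $\langle A,B\rangle$ contains points of infinitely many different heights, all rational.
\end{lem}

\begin{proof}
Let $z$ be a point of the orbit whose height has denominator $3^m$, with $m\geq2$. The points $A^nz$ form a progression of step $8/3^m<1$ around a horizontal leaf. Two consecutive ones lie in $(1,4)\times(0,1)$. Their $x$-coordinates differ by $8/3^m$, so one of the two has denominator at least $3^m$. Call that point $z'$. Its coordinate $s=(x-1)/3$ has denominator $3^{m'}$ with $m'\geq m+1$.

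The points $B^nz'$ form a progression of step $8/3^{m'+1}<1/2$ around a vertical leaf. Two consecutive ones lie in $(0,1)\times(0,1)$, and one of these has a height with denominator at least $3^{m'+1}$. By induction the denominators are unbounded.
\end{proof}

\thminfinite

\begin{proof}
Let $Y$ be a double cover of $X$ branched over $z_0$ and the cone point. It is a strict holomorphic dilation surface of genus $4$.

Let $\varphi\in\langle A,B\rangle$, and suppose that $\varphi(z_0)$ has height $t\in(0,1)$. The image of the horizontal cylinder under $\varphi^{-1}$ is a flat cylinder that fills $X$, in some direction $\theta$. The leaf through $z_0$ divides it into two cylinders whose moduli have ratio $t/(1-t)$. The preimage in $Y$ of each of these is either one maximal cylinder of half the modulus or two of the same modulus.

Thus $Y$ decomposes in direction $\theta$ into flat cylinders with commensurable moduli. A suitable multitwist in them is affine, so $\theta$ is a parabolic fixed point of the Veech group of $Y$. The finite set of ratios of these moduli contains $2^jt/(1-t)$ for some $j\in\{-1,0,1\}$. This set depends only on the orbit of $\theta$ under the Veech group. By Lemma~\ref{lem:orbit}, there are infinitely many orbits of parabolic fixed points.

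In particular the Veech group fixes no direction, so it is discrete by Theorem~\ref{thm:DFG}. A finitely generated Fuchsian group has only finitely many orbits of parabolic fixed points. Hence the Veech group of $Y$ is not finitely generated.
\end{proof}

\section{Further questions}
\label{sec:questions}

\begin{enumerate}
\item Is every discrete Veech group of a strict dilation surface of the second kind? We have proved this only for finitely generated groups. When the multipliers are $1$, the proof of Proposition~\ref{prop:harmonic} works for any quotient of $\Hp$ that has no nonconstant positive superharmonic function. Lemma~\ref{lem:stokes}, however, needs every end to be a cusp.
\item Does every strict dilation surface contain a dilation cylinder, as asked in \cite{BGT}? The function $1/E$ is superharmonic on $\Hp$ for every strict surface with multipliers $1$, whatever its Veech group. Can this be used to find such a cylinder?
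\item Which finitely generated subgroups of $\Mod(\Sigma)$ are realized with a given holonomy? Section~\ref{sec:subgroups} shows that it is not enough to test their elements one at a time.
\end{enumerate}

\end{document}
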